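\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the Monotonicity and the Rigidity\\ of the Reduced Volume of Perelman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In [P], Perelman attached to a backward Ricci flow and a base point the
$l$-function and the reduced volume $\tilde V$, and discovered that
$\tilde V$ is monotone. Ye [Ye] developed this theory for complete solutions
whose Ricci curvature is merely bounded from below. In that generality he
proved the upper bound and the monotonicity,
\[
\tilde V(\tau)\le \tilde V(\sigma)\le (4\pi)^{n/2}\qquad (0<\sigma<\tau),
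\]
see [Ye, Theorems 4.3 and 4.5]. Under stronger curvature conditions he showed
that $\tilde V(\tau)=(4\pi)^{n/2}$ forces the solution to be Euclidean, and
that $\tilde V(\sigma)=\tilde V(\tau)$ forces it to be a gradient shrinking
soliton [Ye, Theorems 4.4, 4.9 and 4.10].

Our aim is a short proof of all these results. We assume only the lower Ricci
bound, and we obtain the static Euclidean space in both cases of equality.

The usual proof [P], [KL], [Ye], [C], [Yo] has two substantial parts. The
first computes the second variation of the $\LL$-energy, evaluates it on
special vector fields, and cancels the resulting Harnack expression against a
second computation along the geodesic. The second shows that $l$ is smooth
outside a closed cut-locus of measure zero. For rigidity, [Ye] needs in
addition weak differential inequalities, growth estimates for $l$ based on
Shi's estimates or Hamilton's Harnack inequality, and parabolic regularity.
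The proofs by optimal transport [Lo], [B1] concern closed manifolds, and rest
on the $\LL$-Jacobi equation and the theory of $\LL$-optimal maps in [T].

Here the first part is replaced by one application of
$\partial_\tau+\Delta$ to a first order equation. Neither the full curvature
tensor nor a Harnack expression appears. The second part is omitted
altogether. Indeed, the minimal geodesics on $[0,\tau]$ cover the manifold at
time $\tau$ and are disjoint at time $\sigma$, and each of these facts gives
an inequality in the required direction. Rigidity then follows by an open and
closed argument in the tangent space. In the whole proof, $l$ is never
differentiated.

The paper is arranged as follows. Section 2 contains three elementary lemmas
from the calculus of variations. In Section 3 we carry out the one computation
of the paper (Lemma \ref{identity}) and integrate it along a geodesic
(Proposition \ref{density}). As a by-product, not needed afterwards, we
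recover the weak differential inequalities of [Ye, Theorem 2.20]. Section 4
gives the monotonicity and the upper bound (Theorem \ref{monotone}) and the
rigidity (Theorem \ref{rigid}).

Several of the ideas have earlier sources. Proposition \ref{density} expresses
a concavity in the variable $\tau^{-1/2}$, which is known. In integrated form
it is due to Lott [Lo, Theorem 1], see also [Le]. Lott's Eulerian calculation
with the Hamilton--Jacobi equation is the closest predecessor of Lemma
\ref{identity}, and [P, 9.1] is its parabolic counterpart. A pointwise form,
derived from the $\LL$-Jacobi equation following [T, Lemma 3.1], occurs in the
proof of [B1, Proposition 5]. Using only the surjectivity of a map in the area
formula is a standard step of the Alexandrov--Bakelman--Pucci method, see
[B2]. Our treatment of conjugate points is that of Bliss [Bl]. Euclidean
rigidity for bounded curvature can be found in [C, Corollary 8.17]. The case
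$\tilde V(\tau)=(4\pi)^{n/2}$ under a lower Ricci bound is due to Yokota
[Yo, Theorem 2.1], who also pulls back the rescaled metric along the
geodesics.

\section{Basic Properties of $\LL$-Geodesics}

Let $g(\tau)$, $0\le\tau<T$, be a smooth family of complete metrics on a
connected $n$-manifold $M$ with $\partial_\tau g=2\Ric$. We fix $p\in M$ and
$\bar\tau\in(0,T)$, and assume throughout that $\Ric\ge -cg$ on
$[0,\bar\tau]$ for a constant $c\ge0$. This enters only through its
consequences
\begin{equation}\label{lower}
g(\tau)\ge e^{-2c\bar\tau}g(0),\qquad R\ge -nc .
\end{equation}

\noindent{\bf Notations.} The times $s,\sigma,\tau$ are at most $\bar\tau$.
Norms, $\nabla$, $\Delta$ and the volume element $dq$ refer to the metric at
the time in question. Along a curve $\gamma(s)$ we also use the parameter
$t=\sqrt s$. A dot stands for $d/ds$ and a prime for $d/dt$. The space $T_pM$
carries the Euclidean metric $g_0=g(0)_p$, with volume element $dv$.

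\begin{defn}
The $\LL$-energy of a curve $\gamma:[0,\tau]\to M$ is
\[
\LL(\gamma)=\int_0^\tau\sqrt s\,(|\dot\gamma|^2+R)\,ds
=\int_0^{\sqrt\tau}\Big(\frac12|\gamma'|^2+2t^2R\Big)dt .
\]
Let $L(q,\tau)$ be its infimum over piecewise $C^1$ curves from $p$ to $q$,
or equivalently over such curves of class $H^1$ in $t$. The $l$-function is
$l=L/(2\sqrt\tau)$.
\end{defn}

The first variation of $\LL$ in the direction of a vector field $Y$ is
\begin{equation}\label{first}
\langle\gamma',Y\rangle\Big|_{t=0}^{t=\sqrt\tau}
-\int_0^{\sqrt\tau}\big\langle\nabla_{\gamma'}\gamma'+4t\Ric(\gamma')
-2t^2\nabla R,\,Y\big\rangle\,dt .
\end{equation}
The $\LL$-geodesics are the solutions of
\begin{equation}\label{geodesic}
\nabla_{\gamma'}\gamma'+4t\Ric(\gamma')-2t^2\nabla R=0,
\end{equation}
an ordinary differential equation which is smooth up to $t=0$.

\begin{defn}
For $v\in T_pM$ let $\gamma_v$ be the $\LL$-geodesic with $\gamma_v(0)=p$ and
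$\gamma_v'(0)=v$. On the open set $U_\tau$ of those $v$ for which $\gamma_v$
exists on $[0,\tau]$, put
\[
E_\tau(v)=\gamma_v(\tau),\qquad
\lambda_\tau(v)=\frac{\LL(\gamma_v|_{[0,\tau]})}{2\sqrt\tau}.
\]
Both are smooth in $(v,\tau)$ for $\tau>0$, and
$\lambda_\tau(v)\ge l(E_\tau(v),\tau)$. The initial vectors of the minimal
geodesics form the set
\[
A_\tau=\{v\in U_\tau:\ \lambda_\tau(v)=l(E_\tau(v),\tau)\}.
\]
\end{defn}

\begin{lem}\label{onto}
We have $E_\tau(A_\tau)=M$. The function $l(\cdot,\tau)$ is finite and upper
semicontinuous, and $A_\tau$ is closed in $U_\tau$.
\end{lem}

\begin{proof}
By (\ref{lower}), every curve satisfies
\begin{equation}\label{coercive}
e^{-2c\bar\tau}\int_0^{\sqrt\tau}|\gamma'|^2_{g(0)}dt
\le\int_0^{\sqrt\tau}|\gamma'|^2dt\le 2\LL(\gamma)+\frac43nc\,\tau^{3/2}.
\end{equation}
Since $g(0)$ is complete, a minimizing sequence of curves from $p$ to $q$
stays in a compact set, and a subsequence converges uniformly and weakly in
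$H^1$. The limit is a minimizer, because the integrand is convex in
$\gamma'$. It solves (\ref{geodesic}) weakly, so it is $C^1$ and then smooth
in $t$. Hence $q\in E_\tau(A_\tau)$.

This minimizer belongs to a smooth family of curves from $p$, parametrized by
their endpoints near $q$. Their energy is a continuous upper bound for
$L(\cdot,\tau)$ with equality at $q$. This gives the semicontinuity, which in
turn shows that the condition $l(E_\tau(v),\tau)\ge\lambda_\tau(v)$ is closed
in $U_\tau$.
\end{proof}

\begin{lem}\label{injective}
Let $0<\sigma<\tau$. Then $A_\tau\subset A_\sigma$, the map $E_\sigma$ is
injective on $A_\tau$, and $dE_\sigma$ is invertible at each point of
$A_\tau$.
\end{lem}

\begin{proof}
We use the following corner condition twice. Suppose that a Lagrangian is a
positive definite quadratic form in the velocity plus terms of lower degree.
Then a piecewise smooth minimizer with fixed endpoints has no corner, since a
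jump of the velocity would leave a nonzero boundary term in the first
variation.

An initial segment of a minimizer is a minimizer, so $A_\tau\subset A_\sigma$.
Let $v,w\in A_\tau$ and $E_\sigma(v)=E_\sigma(w)$. The curve which follows
$\gamma_w$ on $[0,\sigma]$ and $\gamma_v$ on $[\sigma,\tau]$ has the same
energy as $\gamma_v$. It is therefore minimal and has no corner. Uniqueness
for (\ref{geodesic}) gives $v=w$.

Now let $v\in A_\tau$ and $(dE_\sigma)_v\,\xi=0$. On piecewise smooth fields
along $\gamma_v$ which vanish at the times $0$ and $\tau$, the Hessian of
$\LL$ is a nonnegative quadratic form
\[
I(Z)=\int_0^{\sqrt\tau}\big(|Z'|^2+\alpha(Z',Z)+\beta(Z,Z)\big)dt ,
\]
with smooth coefficients $\alpha,\beta$ whose values play no role. As for any
Lagrangian, the Euler--Lagrange equation of $I$ is the linearization of that
of $\LL$. It is thus satisfied by
$Y=\partial_\varepsilon\gamma_{v+\varepsilon\xi}|_{\varepsilon=0}$, which
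vanishes at the times $0$ and $\sigma$. Let $Z=Y$ on $[0,\sigma]$ and $Z=0$ on
$[\sigma,\tau]$. Integration by parts gives $I(Z)=0$, so $Z$ minimizes $I$ and
has no corner. Hence $Y=Y'=0$ at time $\sigma$. It follows that $Y\equiv0$ and
$\xi=Y'(0)=0$.
\end{proof}

The last lemma of this section is not needed for the monotonicity or the
upper bound.

\begin{lem}\label{compact}
For each $C$ there is a compact subset of $TM$ which contains
$(\gamma_v,\gamma_v')$ on $[0,\tau]$ whenever $v\in U_\tau$ and
$\lambda_\tau(v)\le C$. The set $\{v\in A_\tau:\lambda_\tau(v)\le C\}$ is
compact.
\end{lem}

\begin{proof}
By (\ref{coercive}), these curves stay in a fixed compact subset of $M$, and
the mean of $|\gamma_v'|^2$ over $0\le t\le\sqrt\tau$ is uniformly bounded. On
that subset (\ref{geodesic}) gives
$\big|\frac{d}{dt}|\gamma_v'|^2\big|\le C_1(1+|\gamma_v'|^2)$. So the total
variation of $|\gamma_v'|^2$ is uniformly bounded too, and the first assertion
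follows.

In particular the set in the second assertion is bounded. If $v$ is a limit
point of it, then $(\gamma_v,\gamma_v')$ cannot leave the above compact subset
of $TM$ before time $\tau$, by continuous dependence on $v$. Hence
$v\in U_\tau$, and Lemma \ref{onto} shows that $v$ lies in the set.
\end{proof}

\section{Smooth Branches of the $l$-Function}

\begin{defn}
We call $v\in U_\tau$ \emph{regular up to $\tau$} if $dE_s$ is invertible at
$v$ for all $s\in(0,\tau]$. For such a $v$, the inverse function theorem and
the formula
\[
f(E_s(w),s)=\lambda_s(w),\qquad w\text{ near }v,
\]
define a smooth function $f$ near each point $(\gamma_v(s),s)$, $0<s\le\tau$.
We call $f$ the \emph{branch} along $\gamma_v$.
\end{defn}

We shall not need to know whether $f$ agrees with $l$ near $\gamma_v$. By
(\ref{first}) we have $\nabla(2\sqrt\tau f)=\gamma_w'$, that is,
$\nabla f=\dot\gamma_w$. Thus
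\[
D=\partial_\tau+\langle\nabla f,\nabla\,\cdot\,\rangle
\]
is the derivative along the geodesics $\gamma_w$. The definition of $\LL$
gives $D(2\sqrt\tau f)=\sqrt\tau(|\nabla f|^2+R)$, which is the
Hamilton--Jacobi equation
\begin{equation}\label{HJ}
2f_\tau+|\nabla f|^2-R+\frac f\tau=0 .
\end{equation}

\begin{lem}\label{identity}
For a smooth local solution $f$ of (\ref{HJ}), set
\[
S=\Ric+\nabla^2f-\frac{g}{2\tau},\qquad h=\tr S-Df .
\]
Then $D(\tau^{3/2}h)=-\tau^{3/2}|S|^2$.
\end{lem}

\begin{proof}
Let $P=\partial_\tau+\Delta$. The variation of the Laplacian under the flow,
Bochner's formula, and the evolution equation of the scalar curvature read
\begin{align*}
P(f_\tau)&=(Pf)_\tau+2\langle\Ric,\nabla^2f\rangle,\\
P|\nabla f|^2&=2\langle\nabla f,\nabla Pf\rangle+2|\nabla^2f|^2,\\
PR&=-2|\Ric|^2 .
\end{align*}
When we apply $\frac12P$ to (\ref{HJ}), the last terms of these three lines
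add up to a square:
\begin{equation}\label{square}
D(Pf)+|\Ric+\nabla^2f|^2+\frac{Pf}{2\tau}-\frac f{2\tau^2}=0 .
\end{equation}
By (\ref{HJ}) and the definitions of $h$ and $S$,
\begin{equation}\label{substitute}
Pf=h-\frac f\tau+\frac n{2\tau},\qquad
|\Ric+\nabla^2f|^2=|S|^2+\frac{\tr S}\tau+\frac n{4\tau^2}.
\end{equation}
We insert these in (\ref{square}). The multiples of $f/\tau^2$ and of
$n/\tau^2$ cancel, and there remains
\[
0=Dh+\frac{\tr S-Df}{\tau}+\frac h{2\tau}+|S|^2
=Dh+\frac{3h}{2\tau}+|S|^2 .\qedhere
\]
\end{proof}

\begin{defn}
On $U_\tau$ we put
\[
G_\tau=\tau^{-1}E_\tau^*g(\tau),\qquad
\rho_\tau=e^{-\lambda_\tau}\sqrt{\det G_\tau},
\]
the determinant being taken with respect to $g_0$. Thus $\rho_\tau$ is
$\tau^{-n/2}e^{-\lambda_\tau}$ times the absolute Jacobian of $E_\tau$.
\end{defn}

\begin{prop}\label{density}
Let $v$ be regular up to $\tau$. Then $G_s(v)\to g_0$ and
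$\lambda_s(v)\to|v|^2/4$ as $s\to0$. With $S$ and $h$ formed from the branch
along $\gamma_v$, we have at $v$
\begin{align}
\partial_\tau G_\tau&=\frac2\tau E_\tau^*S,\label{metric}\\
\partial_\tau\log\rho_\tau&=h
=-\tau^{-3/2}\int_0^\tau s^{3/2}|S|^2(\gamma_v(s),s)\,ds .\label{formula}
\end{align}
\end{prop}

\begin{proof}
Since $\partial_\tau E_\tau=\nabla f\circ E_\tau$, we have
$\partial_\tau(E_\tau^*g)=E_\tau^*(2\Ric+2\nabla^2f)$, which gives
(\ref{metric}). Taking the trace and using $\partial_\tau\lambda_\tau=Df$, we
get $\partial_\tau\log\rho_\tau=\tr S-Df=h$.

In a chart around $p$, both $(dE_s)_v$ and $\LL(\gamma_v|_{[0,s]})$ are smooth
functions of $t=\sqrt s$ up to $t=0$. They vanish there, and their
$t$-derivatives are the identity and $|v|^2/2$. Dividing by $t$, we see that
$G_s(v)$ and $\lambda_s(v)$ are smooth in $t$ up to $t=0$, with the stated
limits. Hence $\log\rho_s(v)$ is smooth in $t$ as well, and
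$s^{3/2}h=\frac12t^2\partial_t\log\rho_s(v)\to0$. Now integrate Lemma
\ref{identity} along $\gamma_v$.
\end{proof}

The reader interested only in the reduced volume may pass to Section 4. We add
here the standard deduction of the weak differential inequalities from
$h\le0$. It uses Aleksandrov's theorem [EG, 6.3 and 6.4]: a concave function
has a second order Taylor expansion almost everywhere, and its distributional
Hessian is a nonpositive measure whose absolutely continuous part is the
Hessian in this expansion.

\begin{theo}\label{weak}
The function $l$ is locally Lipschitz on $M\times(0,\bar\tau)$. The inequality
\begin{equation}\label{elliptic}
\Delta l-\frac{|\nabla l|^2}2+\frac R2+\frac{l-n}{2\tau}\le0
\end{equation}
holds on $M$ for each $\tau\in(0,\bar\tau)$, and
\begin{equation}\label{parabolic}
l_\tau-\Delta l+|\nabla l|^2-R+\frac n{2\tau}\ge0
\end{equation}
holds on $M\times[\sigma,\tau]$ for $0<\sigma<\tau<\bar\tau$. Both are meant
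weakly: they are integrated against nonnegative Lipschitz functions $\phi$ of
compact support, with $-\langle\nabla l,\nabla\phi\rangle$ in place of
$\phi\Delta l$.
\end{theo}

\begin{proof}
In this paragraph we use the parameter $t$. Fix $(q_0,t_0)$ and a chart around
$q_0$. As $l$ is locally bounded above, Lemma \ref{compact} bounds the speed
of all minimizers ending near $(q_0,t_0)$. So there are $a<t_0$ and a small
convex neighborhood $N$ of $(q_0,t_0)$, with closure in $\{t>a\}$, such that
each minimizer $\gamma$ ending at a point $(q,b)\in N$ stays well inside the
chart for $a\le t\le b$. Given $(\hat q,\hat b)\in N$, replace this last piece
by
\[
a+\theta(\hat b-a)\ \mapsto\ \gamma(a+\theta(b-a))+\theta(\hat q-q),
\qquad 0\le\theta\le1 .
\]
The energy of the new curve is a function of $(\hat q,\hat b)$ which is at
least $L$, equals $L$ at $(q,b)$, and has second derivatives bounded
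independently of $\gamma$. Being the infimum of these functions, $L|_N$ is the
sum of a concave function and a smooth one. In particular $l$ is locally
Lipschitz.

Fix $\tau$. By the theorems of Sard and Aleksandrov, almost every $q$ is a
regular value of $E_\tau$ at which $l(\cdot,\tau)$ has a second order
expansion. Choose $v\in A_\tau$ with $E_\tau(v)=q$. By Lemma \ref{injective},
$v$ is regular up to $\tau$. Its branch satisfies $f\ge l$ with equality at
$(q,\tau)$, so $\nabla l=\nabla f$ and $\Delta l\le\Delta f$ there. By
(\ref{HJ}) and (\ref{substitute}), the left side of (\ref{elliptic}) with $f$
in place of $l$ equals $h$, and $h\le0$ by (\ref{formula}). Thus
(\ref{elliptic}) holds almost everywhere. It holds weakly because the singular
part of $\Delta l$ is nonpositive.

The same contact shows that $l$ satisfies (\ref{HJ}) almost everywhere in
space-time. Subtracting (\ref{elliptic}) from half of this equation and
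integrating in time, we obtain (\ref{parabolic}).
\end{proof}

\section{The Reduced Volume}

\begin{defn}
Perelman's reduced volume is
$\tilde V(\tau)=\int_M\tau^{-n/2}e^{-l(q,\tau)}dq$.
\end{defn}

Recall the area formula [EG, 3.3]: if $F$ is a smooth map between Riemannian
$n$-manifolds, $A$ is a Borel set and $u\ge0$ is a Borel function, then
\[
\int_A(u\circ F)\,|\det dF|=\int u(q)\,\#\big(A\cap F^{-1}(q)\big)\,dq .
\]
For a Borel set $A\subset A_s$ it gives
\begin{equation}\label{area}
\int_A\rho_s\,dv=\int_M s^{-n/2}e^{-l(q,s)}\,
\#\big(A\cap E_s^{-1}(q)\big)\,dq .
\end{equation}

\begin{theo}\label{monotone}
Let the Ricci curvature have a lower bound on $[0,\bar\tau]$. Then
$\tilde V(\tau)\le\tilde V(\sigma)\le(4\pi)^{n/2}$ for
$0<\sigma<\tau\le\bar\tau$.
\end{theo}

\begin{proof}
Each $v\in A_\tau$ is regular up to every $s<\tau$, by Lemma \ref{injective}.
By Proposition \ref{density} and continuity at $s=\tau$, the function
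$s\mapsto\rho_s(v)$ is nonincreasing on $(0,\tau]$, with limit $e^{-|v|^2/4}$
at $0$. Take $A=A_\tau$ in (\ref{area}). The multiplicity is at least one for
$s=\tau$ by Lemma \ref{onto}, and at most one for $s=\sigma$ by Lemma
\ref{injective}. Therefore
\begin{equation}\label{chain}
\tilde V(\tau)\le\int_{A_\tau}\rho_\tau\,dv
\le\int_{A_\tau}\rho_\sigma\,dv\le\tilde V(\sigma).
\end{equation}
The first of these inequalities also gives, for every $\tau\in(0,\bar\tau]$,
\[
\tilde V(\tau)\le\int_{T_pM}e^{-|v|^2/4}dv=(4\pi)^{n/2}.\qedhere
\]
\end{proof}

\begin{theo}\label{rigid}
Let the Ricci curvature have a lower bound on $[0,\tau]$. Suppose that
$\tilde V(\tau)=(4\pi)^{n/2}$, or that $\tilde V(\sigma)=\tilde V(\tau)$ for
some $\sigma\in(0,\tau)$. Then $(M,g(0))$ is isometric to $\mathbb R^n$, and
$g(s)=g(0)$ for $0\le s\le\tau$.

For this solution, $l=d(p,\cdot)^2/(4s)$ and $\tilde V\equiv(4\pi)^{n/2}$ on
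$(0,\tau]$. In particular $l$ is smooth there and satisfies the gradient
shrinking soliton equation $\Ric+\nabla^2l=g/(2s)$.
\end{theo}

\begin{proof}
By Theorem \ref{monotone} the first hypothesis implies the second, so we
assume the second. All terms of (\ref{chain}) are then equal and finite. Put
\[
B=\{v\in A_\tau:\ \rho_\sigma(v)=\rho_\tau(v)\},
\]
a closed subset of $A_\tau$. Equality in the middle of (\ref{chain}) says that
$A_\tau\setminus B$ has measure zero. Equality on the right says that
$M\setminus E_\sigma(A_\tau)$ has measure zero. Since $E_\sigma$ maps null
sets to null sets, $E_\sigma(B)$ is dense in $M$.

Let $v\in B$. Then $\rho_s(v)$ is constant on $[\sigma,\tau]$. The integral in
(\ref{formula}) starts at time $0$, so $S$ vanishes along $\gamma_v$ on all of
$(0,\tau)$. By Proposition \ref{density}, both $G_s(v)$ and $\rho_s(v)$ are
constant on $(0,\tau]$, whence
\begin{equation}\label{constant}
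G_s(v)=g_0,\qquad \lambda_s(v)=\frac{|v|^2}4\qquad(v\in B,\ 0<s\le\tau).
\end{equation}

We claim that $B=T_pM$. By (\ref{constant}) with $s=\tau$ and Lemma
\ref{compact}, each set $B\cap\{|v|\le r\}$ is compact. Thus $B$ is closed in
$T_pM$. Moreover $|v|^2=4\,l(E_\sigma(v),\sigma)$ on $B$, and
$l(\cdot,\sigma)$ is bounded above on compact sets by Lemma \ref{onto}. Hence
$E_\sigma:B\to M$ is proper, and so it is a closed map. It is injective and
has dense image, so it is a homeomorphism onto $M$. Its inverse is a
continuous injection of an $n$-manifold into $T_pM$, and therefore $B$ is
open, by invariance of domain. This proves the claim.

Now (\ref{constant}) says that $E_s:(T_pM,sg_0)\to(M,g(s))$ is a local
isometry for $0<s\le\tau$, and it is onto by Lemma \ref{onto}. So each $g(s)$
is flat, and the flow equation gives $g(s)=g(0)$. Finally $E_\sigma$ is
bijective, hence an isometry of a Euclidean space onto $(M,g(0))$. The
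remaining assertions follow because the minimizers in $\mathbb R^n$ are the
curves $p+tv$.
\end{proof}

Nonnegative Ricci curvature, nonnegative curvature operator and bounded
sectional curvature each imply a lower Ricci bound. Thus Theorem \ref{rigid}
contains Theorems 4.4, 4.9 and 4.10 of [Ye], while Theorem \ref{monotone}
gives Theorems 4.3 and 4.5 there.

\end{document}
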